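\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\af}{{\bf A}^1}
\newcommand{\oo}{\otimes}
\newcommand{\sr}{\rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\Ann}{\operatorname{Ann}}
\begin{document}
\begin{center}
{\Large\bf Cancellation theorem via conics}\\
\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
\end{center}
\vskip 4mm
\tableofcontents

\section{Introduction}

Let $S$ be a noetherian scheme and $Cor(S)$ the category of finite
correspondences between separated $S$-schemes of finite type. We
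identify a scheme with the presheaf with transfers which it represents
and write $S^1_t$ for the kernel of $\gm\sr S$. Voevodsky's theorem
\cite[Th.~4.6]{V3} says that, for a scheme $Y$ and a quotient $F$ of a
representable presheaf, the map
$$\Hom(F,Y)\sr \Hom(S^1_t\oo F,S^1_t\oo Y)$$
induces a bijection on $\af$-homotopy classes. We give a direct proof
in the same generality. We then derive its two standard consequences:
a quasi-isomorphism of singular complexes, and the full faithfulness
of the Tate twist on $DM^{eff}_-(k)$ for a perfect field $k$.

The statement about the Tate twist was first obtained under resolution
of singularities \cite{V1}, and for motivic cohomology in \cite{V2}.
The general proof in \cite{V3} constructs a left inverse $\rho$ to the
map above. To see that $\rho$ is also a right inverse, it tensors with
a second circle, shows that $\rho$ commutes with this operation, and
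computes the permutation of $S^1_t\oo S^1_t$ up to homotopy. The later
versions known to me, such as \cite{Su,AGP,FO,DK,B}, keep this plan. In
\cite[\S 2.4]{B} it becomes an abstract criterion, with the symmetry of
the circle as a hypothesis.

Here we write down a homotopy from $\phi$ to $Id\oo\rho(\phi)$
instead. A morphism $\phi:S^1_t\oo F\sr S^1_t\oo Y$ is a family of
curves in $\gm\times\gm\times Y$, with coordinates $(t,u,y)$, and its
value at $z\in\gm$ is cut out by $t=z$. Put $w=t^nu$ with $n$ large.
Every conic
$$tw+\alpha t+\beta w+\gamma=0,\qquad \gamma\mbox{ invertible},$$
cuts this family in a finite correspondence, whose homotopy class
depends only on $\gamma$. The three conics
$$(t-z)(w-z^n),\qquad (t-1)(w-z^{n+1}),\qquad (t-z^{n+1})(w-1)$$
have the same constant term. The first gives $\phi$, the third gives
$Id\oo\rho(\phi)$, and the second connects them. So the second circle,
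the permutation lemma and the compatibility of $\rho$ with tensor
products all disappear. Moreover, every identity we need can be checked
at geometric points. This replaces the intersection theory of
\cite[\S 3]{V3} and the functoriality lemmas of \cite[\S 4]{V3} by one
proposition, proved with one length formula.

No result of \cite{V3} is used, but several ideas come from there:
cutting the curves by an equation of high degree in $t$ (our $\rho$ is
a variant of Voevodsky's $\rho_n$), the uniqueness argument, and the
way the corollaries are deduced. Proposition \ref{cut} is essentially
a special case of \cite[Prop.~3.1]{V3}, and its proof is the classical
argument for the commutativity of intersections with divisors
\cite[Th.~2.4]{Fu}. For $w=t$ our conics give the familiar homotopy
from $(t-a)(t-b)$ to $(t-1)(t-ab)$, which underlies the permutation
lemma (see \cite[p.~142]{SV3}). Homotopies of this kind on a general
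curve appear in the computation of its singular homology in \cite{SV1}.
The description of relative cycles by their fibers is the point of view
of \cite{St}. The new point is that the three conics above prove the
theorem by themselves.

Section 2 recalls how finite correspondences are described by their
fibers. Section 3 constructs the intersection with the zero locus of a
function. For smooth schemes over a field this is ordinary intersection
with a divisor, and a reader interested only in that case needs little
more than the notation of these two sections. Section 4 contains
Theorem \ref{main} and its corollaries.

Apart from spectra of fields and of discrete valuation rings, and base
changes to them, schemes are separated and of finite type over $S$. We
abbreviate $X\times_SY$ to $XY$ and $F\oo G$ to $FG$. A {\em point} of
$X$ is a morphism $\Spec k\sr X$ with $k$ a field. It is {\em
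geometric} if $k$ is algebraically closed.

\section{Fibers of finite correspondences}

Let $[V]$ denote the cycle of a closed subscheme $V$. If $C=\sum
m_i[V_i]$ with $V_i$ integral, and $g$ is a regular function which
vanishes identically on no $V_i$, put
$$g\cdot C=\sum m_i[V_i\cap\{g=0\}].$$
This is linear in $C$, and $(gg')\cdot C=g\cdot C+g'\cdot C$
\cite[\S 1.2]{Fu}. Let $R$ be a discrete valuation ring with
uniformizer $\pi$, fraction field $K$ and residue field $k$. The {\em
specialization} of a cycle $C$ on $Y_K$ is the cycle
$\spc(C)=\pi\cdot\bar C$ on $Y_k$, where $\bar C$ is the closure of $C$
in $Y_R$.

We use the following formula \cite[Lemma A.2.7]{Fu}. If $A$ is a
noetherian local ring of dimension one and $A/aA$ has finite length,
then
\begin{equation}\label{length}
\sum_{\mathfrak p\ {\rm minimal}}\ell(A_{\mathfrak p})\,
\ell(A/(\mathfrak p+aA))=\ell(A/aA)-\ell(\Ann_A a).
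\end{equation}

The group $c(X,Y)$ of finite correspondences is the group
$c_{equi}(XY/X,0)$ of \cite{SV2}. The {\em fiber} $f(x)$ of $f\in
c(X,Y)$ at a point $x:\Spec k\sr X$ is the pull-back of $f$ along $x$.
It is a zero-cycle on $Y_k$ with integer coefficients. The next lemma
restates the definition of $c(X,Y)$.

\begin{lemma}\label{fibers}
Taking fibers identifies $c(X,Y)$ with the group of families of
zero-cycles $f(x)$, indexed by the points of $X$, such that:
\begin{enumerate}
\item[(a)] $f(x)$ commutes with extension of the field;
\item[(b)] $f(x_k)=\spc f(x_K)$ for every discrete valuation ring $R$
and every $x:\Spec R\sr X$;
\item[(c)] all the $f(x)$ lie over one closed subset of $XY$ which is
finite over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Def.~3.1.3, Lemma 3.3.9]{SV2}, an element of $c(X,Y)$ is a
cycle on $XY$ which lies over the generic points of $X$, has support
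finite over $X$, and satisfies the following condition. Factor a point
$x$ through the closed point of some $\Spec R\sr X$ whose generic point
goes to a generic point of $X$. Extend the cycle to $K$, specialize it,
and extend it to the field of $x$. Then the result must be independent
of the factorization and equal to the extension of an integral cycle
over the residue field of $X$ at $x$. This result is $f(x)$. (In
\cite{SV2} one specializes flat closures of subschemes, which gives the
same cycle by (\ref{length}).)

Hence, for a family satisfying (a)--(c), the sum of the $f(\eta)$ over
the generic points $\eta$ of $X$ belongs to $c(X,Y)$, and it is the
only element with the given fibers. Conversely, elements of $c(X,Y)$
have functorial pull-backs to all noetherian $X$-schemes, lying over
the original support \cite[Th.~3.3.1, Lemma 3.3.6]{SV2}. This gives (a)
and (c). It also reduces (b) to the base $\Spec R$, where it holds by
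definition.
\end{proof}

By (a), a correspondence is determined by its geometric fibers. The
tensor product of correspondences is the product on fibers. Composition
commutes with pull-back \cite[Prop.~3.6.2, Th.~3.7.3]{SV2}, so it is
given on fibers by
\begin{equation}\label{comp}
(f'\circ f)(x)=\sum n_if'(y_i)\qquad\mbox{if }f(x)=\sum n_i[y_i]
\mbox{ with }y_i\in Y(k).
\end{equation}

Presheaves with transfers are the contravariant additive functors from
$Cor(S)$ to abelian groups. Their tensor product is right exact and
extends the product of schemes. For morphisms $f_0,f_1:F\sr G$ we write
$f_0\cong f_1$ if they are $\af$-homotopic, that is, if they are the
restrictions to $0$ and $1$ of a morphism $F\af\sr G$. Since homotopies
can be added and subtracted, this is an equivalence relation.

\section{Cutting correspondences by functions}

Let $Z\in c(\gm X,T)$ and let $t$ be the coordinate on $\gm$. A point
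$x:\Spec k\sr X$ gives a point $(t,x):\Spec k(t)\sr\gm X$. Denote by
$Z_x$ the closure of $Z(t,x)$ in $(\gm T)_k$. It is a linear
combination of curves which lie over $\supp Z$ and are finite and
surjective over $(\gm)_k$.

\begin{lemma}\label{curves}
The cycles $Z_x$ commute with field extension and with specialization.
For $a\in k^*$ one has $(t-a)\cdot Z_x=\{a\}\times Z(a,x)$.
\end{lemma}
\begin{proof}
The last assertion is \ref{fibers}(b) for the ring $k[t]_{(t-a)}$. For
the first, note that all the curves to be compared dominate $\gm$. In
the case of specialization this follows from going down, because the
closure of a component of $Z_{x_K}$ is integral, and finite and
surjective over the normal scheme $(\gm)_R$. So we may compare the
cycles over the generic point of $\gm$. There the assertions are
\ref{fibers}(a) for $k(t)\subset k'(t)$ and \ref{fibers}(b) for
$R[t]_{(\pi)}$.
\end{proof}

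\begin{proposition}\label{cut}
Let $P$ be a scheme and $g$ a regular function on $P\gm T$ whose zero
locus on $P\times_S\supp Z$ is finite over $PX$. Then there is a
correspondence $D\in c(PX,\gm T)$ with fibers
$$D(p,x)=g_p\cdot Z_x,$$
where $g_p=g(p,-)$. If $q:X\sr F$ is an epimorphism of presheaves with
transfers and $Z$ factors through $\gm F$, then $D$ factors through
$PF$.
\end{proposition}
\begin{proof}
By assumption $g_p$ has finitely many zeros on each component of $Z_x$.
So the cycles $g_p\cdot Z_x$ are defined and satisfy \ref{fibers}(c).
By Lemma \ref{curves} it suffices to check (a) and (b) for one
component at a time. We write $g$ for $g_p$.

(a) Let $C$ be a component and $k'/k$ a field extension. By flatness
$g$ is not a zero divisor on $C_{k'}$. Hence (\ref{length}) gives
$g\cdot[C_{k'}]=[C_{k'}\cap\{g=0\}]$, which is the extension of
$g\cdot[C]$ to $k'$.

(b) Let $V$ be the closure over $R$ of a component of $Z_{x_K}$. We
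must show that $\spc(g\cdot[V_K])=g\cdot[V_k]$. Both sides are
supported on the finite set $\{g=\pi=0\}$. The local ring $A$ of $V$ at
a point of this set is a two-dimensional domain, and $A/(g,\pi)$ has
finite length. The multiplicities of the two sides at this point are
the left hand sides of (\ref{length}) for $(A/gA,\pi)$ and for
$(A/\pi A,g)$. The right hand sides agree because
$$\Ann_{A/gA}\pi\ \simeq\ (gA\cap\pi A)/g\pi A\ \simeq\ \Ann_{A/\pi A}g.$$

Thus $D$ exists. By right exactness of the tensor product, the last
assertion means that $D\circ(Id_P\oo W)=0$ for every $W\in c(X',X)$
with $qW=0$. Let $(p,x')$ be a geometric point of $PX'$ and write
$W(x')=\sum n_i[x_i]$. Since $Z\circ(Id_{\gm}\oo W)=0$, formula
(\ref{comp}) at $(t,x')$ gives $\sum n_iZ_{x_i}=0$. So the fiber of
$D\circ(Id_P\oo W)$ at $(p,x')$ is $\sum n_i\,g_p\cdot Z_{x_i}=0$.
\end{proof}

\section{Cancellation theorem}

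Now let $T=\gm Y$, with coordinates $(u,y)$, and let $Z\in c(\gm X,\gm
Y)$. Let $P={\bf A}^2\times\gm$, with coordinates
$(\alpha,\beta,\gamma)$. For an integer $n\ge1$ put
$$w=t^nu,\qquad g=tw+\alpha t+\beta w+\gamma.$$

\begin{lemma}\label{finite}
For large $n$ the zero locus of $g$ on $P\times_S\supp Z$ is finite
over $PX$.
\end{lemma}
\begin{proof}
Since $X$ has a finite affine covering, we may assume it is affine. Let
$PX=\Spec A$ and $P\times_S\supp Z=\Spec B$. Then $B$ is finite over
$A[t,t^{-1}]$ and $u\in B^*$. Clear denominators in equations of
integral dependence for $u$ and $u^{-1}$. This shows that, for large
$n$, the element $w/t=t^{n-1}u$ is integral over $A[t]$ and its inverse
$t/w$ is integral over $A[t^{-1}]$. In $B/gB$ we have
$$t^{-1}=-\gamma^{-1}\Bigl(\alpha+(t+\beta)\frac wt\Bigr),\qquad
t=-\Bigl(\beta+(\alpha+\gamma t^{-1})\frac tw\Bigr).$$
So in this ring $t^{-1}$ is integral over $A[t]$, and $t$ is integral
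over $A[t^{-1}]$. Multiplying an equation for $t^{-1}$ by a power of
$t$ gives $1=th(t)$ with $h$ a polynomial over $A$. Dividing by $t^{\deg
h+1}$ then gives a monic equation for $t^{-1}$ over $A$. By symmetry
$t$ is integral over $A$ too. Hence $B/gB$ is finite over $A$.
\end{proof}

Let $e:\gm\sr\gm$ be the constant morphism with value $1$. The
idempotent $Id-e$ has image $S^1_t$. For any $F$ it gives morphisms
$j:S^1_tF\sr\gm F$ and $r:\gm F\sr S^1_tF$ with $rj=Id$.

\begin{theorem}[Voevodsky]\label{main}
Let $X,Y$ be schemes and $q:X\sr F$ an epimorphism of presheaves with
transfers. Every morphism $\phi:S^1_tF\sr S^1_tY$ is $\af$-homotopic to
$Id_{S^1_t}\oo\rho$ for some $\rho:F\sr Y$, and $\rho$ is unique up to
$\af$-homotopy.
\end{theorem}
\begin{proof}
Let $Z\in c(\gm X,\gm Y)$ be the composition of $Id\oo q$ with $j\phi
r$. Write $pr$ for projections to $Y$. Because of the factors $r$ and
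$j$ we have
\begin{equation}\label{reduced}
Z(1,x)=0,\qquad pr_*Z(a,x)=0
\end{equation}
for all points $x$ and all $a\in k^*$. Fix $n$ as in Lemma
\ref{finite}. Proposition \ref{cut} gives a morphism
$$D:PF\sr\gm\gm Y.$$
A morphism out of $F$, $\gm F$ or $PF$ is determined by the
correspondence it induces on $X$, $\gm X$ or $PX$, and we speak of its
fibers accordingly.

For units $a,b$ let $\langle a,b\rangle=(-b,-a,ab)\in P$. At this point
$g=(t-a)(w-b)$, so Lemma \ref{curves} gives
\begin{equation}\label{split}
D(\langle a,b\rangle,x)=\{a\}\times Z(a,x)+(w-b)\cdot Z_x.
\end{equation}
Define $\rho:F\sr Y$ by restricting $D$ to $\langle1,1\rangle$ and
projecting to $Y$. By (\ref{reduced}) and (\ref{split}),
\begin{equation}\label{rho}
\rho(x)=pr_*\bigl((w-1)\cdot Z_x\bigr).
\end{equation}

{\em Existence.} Consider the three morphisms $\gm\sr P$ given by
$$c_1(z)=\langle z,z^n\rangle,\qquad c_2(z)=\langle1,z^{n+1}\rangle,
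\qquad c_3(z)=\langle z^{n+1},1\rangle,$$
and put
$$D_i=(Id_{\gm}\oo D)\circ((Id_{\gm},c_i)\oo Id_F):\ \gm F\sr\gm\gm\gm Y.$$
All three $c_i$ have last coordinate $z^{n+1}$. Hence
$(1-s)c_i+sc_{i+1}$ is a morphism $\gm\af\sr P$, and substituting it
for $c_i$ shows that
$$D_1\cong D_2\cong D_3.$$
By (\ref{split}) and (\ref{reduced}), the fibers at a geometric point
$(z,x)$ are
\begin{align*}
D_1(z,x)&=\{z\}\times\bigl(\{z\}\times Z(z,x)+(w-z^n)\cdot Z_x\bigr),\\
D_2(z,x)&=\{z\}\times\bigl((w-z^{n+1})\cdot Z_x\bigr),\\
D_3(z,x)&=\{z\}\times\bigl(\{z^{n+1}\}\times Z(z^{n+1},x)+(w-1)\cdot Z_x\bigr).
\end{align*}
Define morphisms of schemes $\lambda,\mu:\gm\gm\gm Y\sr\gm Y$ by
$$\lambda(z,t,u,y)=(w/z^n,y),\qquad\mu(z,t,u,y)=(z,y).$$
We read off three identities.
\begin{enumerate}
\item The function $w/z^n$ equals $u$ where $t=z$, and equals $1$ where
$w=z^n$. So $\lambda D_1(z,x)$ is the sum of $Z(z,x)$ and a cycle on
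$\{1\}\times Y$. The latter is killed by $r$, whence $r\lambda
D_1j=\phi$.
\item Where $w=z^{n+1}$ we have $\lambda=\mu$. So $\lambda D_2=\mu D_2$.
\item By (\ref{reduced}) and (\ref{rho}), $\mu
D_3(z,x)=\{z\}\times\rho(x)$. So $\mu D_3=Id_{\gm}\oo\rho$.
\end{enumerate}
Therefore
$$\phi=r\lambda D_1j\ \cong\ r\lambda D_2j=r\mu D_2j\ \cong\ r\mu D_3j
=Id_{S^1_t}\oo\rho.$$

{\em Uniqueness.} Let $\psi_0,\psi_1:F\sr Y$, and let
$\Phi:S^1_tF\af\sr S^1_tY$ be a homotopy from $Id\oo\psi_0$ to
$Id\oo\psi_1$. Since $F\af$ is a quotient of $X\af$, the construction
above applies to $\Phi$ and yields $Z$, $n$ and $\rho:F\af\sr Y$. For
$i=0,1$ and a geometric point $x$ of $X$ we have
$$Z_{(x,i)}=\bigl([u=t]-[u=1]\bigr)\times\psi_i(x).$$
On these two curves $w-1$ equals $t^{n+1}-1$ and $t^n-1$. These
functions have $n+1$ and $n$ zeros on $\gm$, counted with multiplicity.
By (\ref{rho}) we get $\rho(x,i)=\psi_i(x)$, so $\rho$ is a homotopy
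from $\psi_0$ to $\psi_1$.
\end{proof}

For a presheaf $G$ let $C_*(G)$ be the complex associated with the
simplicial presheaf $X\mapsto G(X\Delta^\bullet)$, where $\Delta^m$ is
the algebraic $m$-simplex.

\begin{cor}\label{main1}
Let $F_Y(X)=\Hom(S^1_tX,S^1_tY)$. Tensoring with $S^1_t$ gives a
quasi-isomorphism $C_*(Y)(X)\sr C_*(F_Y)(X)$ for all schemes $X$ and
$Y$.
\end{cor}
\begin{proof}
Let $F$ be the quotient of $X\Delta^m$ by the images of the faces.
Morphisms $F\sr F_Y$ are the same as morphisms $S^1_tF\sr S^1_tY$, and
likewise for homotopies. By Theorem \ref{main} it suffices to identify
$H_m(C_*(G)(X))$, for any presheaf with transfers $G$, with the group
of homotopy classes of morphisms $F\sr G$.

These morphisms are the $m$-cycles of the normalized complex. Homotopic
ones are homologous, by the simplicial decomposition of $\Delta^m\af$
\cite[Lemma 2.18]{MVW}. Conversely, a normalized boundary is the zeroth
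face of some $b\in G(X\Delta^{m+1})$ whose other faces vanish. The
pull-back of $b$ along the morphism $\Delta^m\af\sr\Delta^{m+1}$,
$(a,s)\mapsto(s,(1-s)a)$, is a homotopy from this boundary to zero.
\end{proof}

For the last corollary we restrict to smooth schemes over a perfect
field $k$. Put $H_{-1}(X)=\Hom(S^1_tX,H)$, so that $H(\gm
X)=H(X)\oplus H_{-1}(X)$. As in \cite{V3}, we need two facts from the
theory of homotopy invariant presheaves with transfers. Neither depends
on cancellation.
\begin{enumerate}
\item[(A)] For a bounded above complex $G$ of Nisnevich sheaves with
transfers one has $\Hom_{DM}(X,G[m])={\bf H}^m_{Nis}(X,C_*G)$
(\cite[\S\S 3.1, 3.2]{V1}, \cite[Lecture 14]{MVW}).
\item[(B)] For a homotopy invariant presheaf with transfers $H$ one has
$(H_{-1})_{Nis}=(H_{Nis})_{-1}$ \cite[Prop.~23.5]{MVW}.
\end{enumerate}

\begin{cor}\label{main2}
Over a perfect field $k$ the functor $K\mapsto K(1)$ on
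$DM^{eff}_-(k)$ is fully faithful.
\end{cor}
\begin{proof}
Recall that $K(1)=S^1_tK[-1]$. Every object is represented by a bounded
above complex of direct sums of smooth schemes. It is therefore built
from smooth schemes by shifts, cones and direct sums. Tensor products
commute with these sums, and by (A) and the finiteness of Nisnevich
cohomological dimension so do the functors $\Hom_{DM}(X,-)$. Arguing
first in the second variable and then in the first, we are reduced to
the bijectivity of
\begin{equation}\label{twist}
\Hom_{DM}(X,Y[m])\sr\Hom_{DM}(S^1_tX,S^1_tY[m])
\end{equation}
for smooth $X$ and $Y$.

Let $M=C_*(S^1_tY)$, so that $M_{-1}=C_*(F_Y)$. As $U$ varies, the maps
$$H^m(M(U))\sr{\bf H}^m_{Nis}(U,M)$$
form a morphism of presheaves with transfers. Both are homotopy
invariant, the second by (A), and the morphism becomes an isomorphism
after sheafification. By (B) the same is true with $\gm U$ in place of
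$U$. Thus $p_*M\sr{\bf R}p_*M$ is a quasi-isomorphism for the
projection $p:\gm X\sr X$. Passing to hypercohomology and to the
summand defined by $Id-e$ gives the second isomorphism in
$${\bf H}^m_{Nis}(X,C_*Y)\simeq{\bf H}^m_{Nis}(X,C_*F_Y)\simeq
\Hom_{DM}(S^1_tX,S^1_tY[m]).$$
The first comes from Corollary \ref{main1}. The composition takes a
cocycle on a hypercovering of $X$ to its tensor product with $S^1_t$,
so it is the map (\ref{twist}).
\end{proof}

\end{document}
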